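# Comparative Causal Mediation without Linearity: Sharp Identification under Interaction, Correlated Effects, and Arbitrary Mediator-Outcome Confounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** When two randomized treatments act through one mediator, the ratio of their mediation effects can be estimated despite mediator-outcome confounding. Bansak (2020) proved this under three restrictions: a linear response to the mediator, no average treatment-mediator interaction, and no covariance between unit-level effects. This study derives the exact identified set when all three fail at once. The mediator may have any distribution on the real line, and confounding remains unrestricted. Linearity is replaced by an unknown monotone response, and the other two restrictions may be violated by any specified amounts. The study also gives a testable necessary and sufficient condition for point identification without linearity, and shows that deleting either of the other restrictions leaves the ratio completely undetermined. Plug-in estimators recover the sharp bounds, and the lower one is the best possible conservative estimator.

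## 1. Introduction

Randomizing a treatment does not randomize the variables through which it works. Estimates of mediation effects therefore usually depend on the absence of unobserved common causes of the mediator and the outcome.

Bansak (2020) showed that an experiment with two treatments and a control can avoid this requirement. His comparative causal mediation (CCM) estimands are ratios of mediation effects. His Proposition 1 establishes consistent estimation under linearity, no average interaction, and no covariance between the unit-level effects on and of the mediator. His Proposition 2 allows interactions and obtains a conservative estimator, provided that the unknown confounding biases satisfy an inequality.

This study determines what such an experiment reveals when those restrictions fail. It makes four contributions.

1. It gives the exact identified set for every amount of interaction and correlated heterogeneity, with or without monotone treatment effects on the mediator (Propositions 1–3).
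2. It removes linearity, and shows that the sharp bounds are then determined by one-threshold responses (Proposition 4).
3. It characterizes point identification without linearity, and proves that neither remaining restriction can simply be deleted (Proposition 5).
4. It provides consistent estimators of the bounds and finite-sample confidence sets (Proposition 6).

Bansak's consistency theorem is the special case of a linear response with no violations.

### 1.1 Related Literature

Bounds for a single mediation effect under randomization alone are given by Sjölander (2009), Imai, Tingley and Yamamoto (2013), and Breum et al. (2025). As Blackwell, Ma and Opacic (2024) stress, the bounds on the indirect effect always contain zero. Dividing one such bound by another therefore does not bound a ratio.

Narrower conclusions follow from limiting the strength of confounding (Ding and VanderWeele, 2016; Sjölander and Waernbaum, 2024; Ohnishi and Li, 2026), or from restrictions involving heteroskedasticity or subgroup effects (Sun and Ye, 2020; Fu, 2024). Here confounding is unlimited, and the sensitivity parameters bound relative variation in the mediator's effect. Imai and Yamamoto (2013) use a related heterogeneity parameter in a linear model. I know of no earlier sharp bounds for the CCM estimands.

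Several ingredients have precedents:

- Writing an effect as an integral over thresholds follows Angrist and Imbens (1995). Handling a ratio through a linear contrast follows Fieller (1954).
- Kaiser and Vendrik (2023), with a correction by Kaiser and Lepinteur (2026), bound ratios of regression coefficients under monotone rescaling by ratios from dichotomized regressions. Proposition 4 reduces to that calculation when all sensitivity parameters are zero.
- Gao, Ge and Qian (2024) use multi-marginal optimal transport for causal bounds.
- Arnold, Molchanov and Ziegel (2020) and Nutz and Wang (2022) describe extremal couplings of two ordered variables by a running extremum. Lemma A2 obtains a formula of that kind for three variables. One step resembles the construction of copulas with a given diagonal (Fredricks and Nelsen, 1997).

### 1.2 Outline

Section 2 gives the motivation and Section 3 defines the estimands. Section 4 derives the identified set for a given response shape, and Section 5 lets the shape be unknown. Section 6 treats estimation. Section 7 contains a numerical example and revisits Bansak's application. Section 8 concludes. All proofs are in Appendix A.

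## 2. Motivation for Relaxing the Restrictions

Suppose that two messages both raise moral objection to a policy, and that the second raises it twice as much on average. The second message need not have twice the mediation effect. It may move people across a part of the scale that matters little for behavior. It may change how much moral objection matters. It may also move different people, whose behavior is less responsive. These are failures of linearity, no interaction, and no covariance, respectively.

Dichotomizing a graded mediator does not solve the first problem. It amounts to assuming that the outcome responds only at the chosen cut point.

## 3. Comparative Causal Mediation (CCM) Estimands

Let $T\in\{0,1,2\}$ be the assigned arm, with $0$ the control. Unit $i$ has real potential mediators $M_i(j)$ and potential outcomes $Y_i(j,m)$. Write $M_j$ for $M_i(j)$ when the unit is drawn at random. For $j=1,2$, the mediation and total effects are

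$$\kappa_j=E[Y(j,M_j)-Y(j,M_0)],\qquad \tau_j=E[Y(j,M_j)-Y(0,M_0)].$$

**Definition 1.** *The CCM estimands are $R=\kappa_2/\kappa_1$ and $(\kappa_2/\tau_2)/(\kappa_1/\tau_1)=R\,\tau_1/\tau_2$, whenever the denominators are nonzero.*

Randomization identifies $\tau_1$ and $\tau_2$, so it suffices to study $R$.

Let $\alpha_{ji}=M_i(j)-M_i(0)$, with mean $\alpha_j$. Bansak's restrictions are:

- *Linearity:* $Y_i(j,m)=\lambda_{ji}+(\beta_i+\gamma_{ji})m$, with $\gamma_{0i}=0$.
- *No interaction:* $E[\gamma_{ji}]=0$.
- *No covariance:* $Cov(\alpha_{ji},\beta_i)=Cov(\alpha_{ji},\gamma_{ji})=0$.

Together they give $R=\alpha_2/\alpha_1$. Now let $\omega_j=E[\beta_i+\gamma_{ji}]$, and let $\omega_j^*=\omega_j+\xi_j$ be the limit of the least squares slope of $Y$ on $M$ in arm $j$. His conservatism result replaces no interaction by

$$\omega_2\xi_1>\omega_1\xi_2. \tag{1}$$

## 4. Identification of Comparative Causal Mediation

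### 4.1 Model

A *scale* is a nondecreasing, left-continuous function $g$ with $E|g(M_j)|<\infty$ for $j=0,1,2$. For $j=1,2$, write

$$Y_i(j,m)=\lambda_{ji}+\beta\{g(m)+f_j(m)+h_i(m)+u_{ji}(m)\}+e_{ji}(m), \tag{2}$$

where $\beta\neq0$ is unknown and all curves are jointly measurable in the unit and $m$. The scale is the common shape of the response. Three *departures* from it are allowed:

- $f_j$ is an interaction with treatment $j$, the same for all units.
- $h_i$ is unit-level heterogeneity shared by the two treatments.
- $u_{ji}$ is unit-level heterogeneity specific to treatment $j$.

The terms $\lambda_{ji}$, $h_i$ and $u_{ji}$ may depend on the potential mediators in any way. In particular, the intercepts allow unlimited confounding and arbitrary direct effects.

### 4.2 Assumptions

**Assumption 1.** *The stable unit treatment value assumption holds. The arm $T$ is independent of all potential variables, each arm has positive probability, and the observed outcome is integrable.*

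**Assumption 2.** *Equation (2) holds with $E[e_{ji}(M_i(j))-e_{ji}(M_i(0))]=0$. For given $\epsilon_1,\epsilon_2,\epsilon_3\ge0$ and all $m,m'$,*

$$\begin{aligned}
|f_j(m)-f_j(m')|&\le\epsilon_1|g(m)-g(m')|,\\
|h_i(m)-h_i(m')|&\le\epsilon_2|g(m)-g(m')|,\\
|u_{ji}(m)-u_{ji}(m')|&\le\epsilon_3|g(m)-g(m')|.
\end{aligned}$$

Bansak's model satisfies this assumption with $g(m)=m$, all $\epsilon_k=0$, $\beta=E[\beta_i]$, and $e_{ji}(m)=(\beta_i+\gamma_{ji}-\beta)m$. The parameter $\epsilon_1$ relaxes no interaction, while $\epsilon_2$ and $\epsilon_3$ relax the two parts of no covariance. The term $e_{ji}$ absorbs any variation with mean zero given $(M_0,M_1,M_2)$, so the inequalities need only hold for conditional mean responses.

Put $\epsilon=\epsilon_1+\epsilon_2+\epsilon_3$. If $\epsilon<1$, then, apart from $e_{ji}$, the effect of a given change in the mediator varies across units and arms by at most the factor

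$$\Gamma=(1+\epsilon)/(1-\epsilon).$$

Values $\epsilon>1$ allow effects of opposite signs. With a finite-valued mediator and a bounded outcome, every population satisfies Assumption 2 for $g(m)=m$ and some finite $\epsilon_3$.

**Assumption 3.** *The joint law $\pi$ of $(M_0,M_1,M_2)$, called the coupling, belongs to a chosen one of three classes:*

- *unrestricted: no condition;*
- *monotone: $M_1\ge M_0$ and $M_2\ge M_0$;*
- *nested: $M_2\ge M_1\ge M_0$.*

The first option assumes nothing. The others are forms of monotone treatment response (Manski, 1997). Let $F_j$ be the distribution function of $M_j$, which is identified. The monotone class is nonempty exactly when $F_1,F_2\le F_0$, and the nested class exactly when $F_2\le F_1\le F_0$. The chosen class is assumed nonempty.

A population is *admissible* if it satisfies Assumptions 1–3 and reproduces the entire observed law of $(T,M,Y)$. The *identified set* consists of the values of $R$ in admissible populations with $\kappa_1\ne0$.

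By default the range of $Y$ is unrestricted. The results also hold when $Y$ is confined to a set with minimum $0$ and maximum $1$, as for a binary outcome. In that case the scales are taken to be bounded, and $E[Y\mid T,M]$ must be bounded away from $0$ and $1$.

### 4.3 Sharp Identification

Fix $g$, and let $dg$ be the measure that gives $[m',m)$ the mass $g(m)-g(m')$. Define

$$\Delta_j=F_0-F_j,\qquad a_j=E[g(M_j)-g(M_0)]=\int\Delta_j\,dg,\qquad d_{kl}(\pi)=E_\pi|g(M_k)-g(M_l)|.$$

For a candidate ratio $r$, let $t=\min\{\max(r,0),1\}$ and

$$b_{01}=\epsilon_3|r|+\epsilon_2(|r|-t),\qquad b_{02}=\epsilon_3+\epsilon_2(1-t),\qquad b_{12}=\epsilon_2t.$$

Finally, let

$$H_\pi(r)=\epsilon_1\int(|\Delta_2|+|r||\Delta_1|)\,dg+\sum_{k<l}b_{kl}\,d_{kl}(\pi),\qquad H(r)=\max_\pi H_\pi(r). \tag{3}$$

The maximum is over the chosen class with marginals $F_0,F_1,F_2$. The proof below shows that it is attained.

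**Proposition 1.** *Fix any scale and any $\epsilon_1,\epsilon_2,\epsilon_3\ge0$. The values of $(\kappa_1,\kappa_2)/\beta$ in admissible populations form exactly the compact convex set*

$$K=\{x\in\mathbb R^2:\ |(x_2-a_2)-r(x_1-a_1)|\le H(r)\ \text{ for all } r\}.$$

*The identified set is therefore $\{x_2/x_1:x\in K,\ x_1\ne0\}$. It equals*

$$\{r:\ |a_2-ra_1|\le H(r)\} \tag{4}$$

*whenever (4) is not the whole real line.*

The set depends on the data only through the three mediator distributions. The outcome data cannot narrow it.

Evaluating $H$ is a transport problem with three marginals. To state its solution, define

$$B=F_1+F_2-F_0,\qquad Z(c)=\sup_{x\le c}B(x)-B(c),\qquad \bar d_{kl}=\int\{1-|1-F_k-F_l|\}\,dg.$$

In the monotone class, $Z(c)$ is the smallest possible share of units that both treatments move across the threshold $c$.

For a ranking $\sigma=(\sigma_0,\sigma_1,\sigma_2)$ of the arms, let $C_k(\sigma)=\sum_{l\ne k}b_{kl}\,\mathrm{sgn}(\sigma_k-\sigma_l)$, with $b_{lk}=b_{kl}$. For a probability vector $p$ on the six rankings, let $C_{k,p}$ be the quantile function of $C_k(\sigma)$. Let $Q_k$ be the quantile function of $g(M_k)$.

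**Proposition 2.** *(a) Put $z=\int Z\,dg$ in the monotone class and $z=a_1$ in the nested class. In either class,*

$$H(r)=\epsilon(a_2+|r|a_1)-2\epsilon_2zt. \tag{5}$$

*(b) In the unrestricted class,*

$$\max_\pi\sum_{k<l}b_{kl}d_{kl}(\pi)=\max_p\sum_{k=0}^2\int_0^1Q_k(v)C_{k,p}(v)\,dv, \tag{6}$$

*and the objective on the right is concave in the six probabilities. If $\epsilon_2\epsilon_3=0$, or if $g(m)=\mathbf 1\{m>c\}$, this maximum equals*

$$\sum_{k<l}b_{kl}\bar d_{kl}-\Big(\min_{k<l}b_{kl}\Big)\big(\bar d_{01}+\bar d_{02}+\bar d_{12}-2\big)_+ . \tag{7}$$

### 4.4 Scope Conditions

The set is bounded when the departures cannot cancel the first treatment's mediation effect. With the mediator oriented so that $a_1>0$, the relevant condition is

$$a_1>H_\infty:=\epsilon_1\int|\Delta_1|\,dg+(\epsilon_2+\epsilon_3)\max_\pi d_{01}(\pi). \tag{8}$$

Write $\psi^\pm(r)=a_2-ra_1\pm H(r)$.

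**Proposition 3.** *Under (8), the identified set is $[R_L,R_U]$, where $R_L$ and $R_U$ are the unique zeros of $\psi^-$ and $\psi^+$. In the monotone and nested classes, (8) means $a_1>0$ and $\epsilon<1$, and*

$$R_L=\min\left\{\frac{(1-\epsilon)a_2+2\epsilon_2z}{(1+\epsilon)a_1},\ \frac{(1-\epsilon)a_2}{(1+\epsilon)a_1-2\epsilon_2z}\right\},$$

$$R_U=\max\left\{\frac{(1+\epsilon)a_2-2\epsilon_2z}{(1-\epsilon)a_1},\ \frac{(1+\epsilon)a_2}{(1-\epsilon)a_1+2\epsilon_2z}\right\}.$$

Let $\rho=a_2/a_1$. In these two classes, bounding each mediation effect separately would give $[\rho/\Gamma,\rho\Gamma]$. The terms in $z$ improve on this because heterogeneity among units moved by both treatments enters both effects. For example, in the nested class with $\epsilon_1=\epsilon_3=0$, the set is

$$[\,1+(\rho-1)/\Gamma,\ \ 1+(\rho-1)\Gamma\,]. \tag{9}$$

In that case $\rho>1$ implies $R>1$ for every finite $\Gamma$.

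## 5. Relaxing the Linearity Assumption

### 5.1 Set-Up

Now let the scale be unknown. A *dictionary* is a jointly measurable family of scales $g_\theta$. Allow every scale $g$ with $dg=\int dg_\theta\,d\mu(\theta)$ for some $\sigma$-finite measure $\mu\ge0$.

The leading dictionary is $g_\theta(m)=\mathbf 1\{m>\theta\}$. It generates all scales, and so uses only the ordering of the mediator's values.

A subscript $\theta$ marks a quantity computed for $g_\theta$. Call $\theta$ *active* unless $a_{1,\theta}=a_{2,\theta}=0$ and $H_\theta\equiv0$.

### 5.2 Sharp Identification with an Unknown Scale

**Proposition 4.** *Let*

$$S=\{r:\ \psi^-_\theta(r)\le0\le\psi^+_{\theta'}(r)\ \text{ for some active }\theta,\theta'\}.$$

*The identified set is contained in $S$, and equals $S$ whenever $S\neq\mathbb R$. If every active $\theta$ satisfies (8), the identified set is the convex hull of the intervals $[R_{L,\theta},R_{U,\theta}]$ over active $\theta$.*

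For the leading dictionary, $a_{j,\theta}=\Delta_j(\theta)$, and $H_\theta$ is explicit in all three classes by (5) and (7). No optimization over response curves or couplings remains. In the exceptional case $S=\mathbb R$, the identified set is still the union over scales of the sets in Proposition 1.

### 5.3 What Can and Cannot Be Deleted

One would most like to identify $R$ with none of the three restrictions and no sensitivity parameters. The next result shows that this is impossible, and gives the exact circumstances in which linearity is unnecessary.

**Proposition 5.** *Suppose the mediator is integrable and $\alpha_1\ne0$.*

*(a) Let $\epsilon=0$, and let $g$ in (2) be any Borel function integrable in each arm. If*

$$F_2-F_0=\rho\,(F_1-F_0)\quad\text{for some constant }\rho, \tag{10}$$

*then $R=\alpha_2/\alpha_1$. If (10) fails, the identified set is $\mathbb R$, and it contains more than one point even when $g$ must be a scale.*

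*For (b) and (c), take the unrestricted class. If the range of $Y$ is restricted, suppose also that the mediator is binary.*

*(b) Suppose $\alpha_2\ne0$ and $M_0$ is not constant. Deleting only no interaction, or only no covariance, from Bansak's restrictions makes the identified set $\mathbb R$.*

*(c) The observed law is always compatible with all three of Bansak's restrictions. If $\alpha_j>0$ and $\omega_j^*>0$ for $j=1,2$, it is also compatible with every $R>0$, in populations satisfying linearity, no covariance, $\omega_j>0$ and $\xi_j>0$. Condition (1) holds in some of these populations and fails in others.*

Condition (10) concerns observable distributions, so it can be tested. When it holds, Bansak's estimator $\hat\alpha_2/\hat\alpha_1$ is consistent for an arbitrary common response, monotone or not.

Part (c) shows that no diagnostic can check no interaction or condition (1) without further restrictions on confounding. This applies to the regression test for interaction, and to the partial check of (1) in Bansak's Appendix C.

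## 6. Estimation of Comparative Causal Mediation

Suppose arm $j$ supplies $N_j$ independent observations, and let $n=\min_jN_j$. Obtain $\hat\psi^\pm_\theta$ by substituting the empirical distribution functions in $a_j$ and in the formulas of Proposition 2. In the monotone class use $\hat z=\int\min(\hat Z,|\hat\Delta_1|)\,dg$, which is finite even if the sample violates the ordering.

Consider a finite dictionary. This covers a known scale with any mediator. It also covers an unknown scale with a finite-valued mediator, using one step between each pair of adjacent levels. Choose a zero of each $\hat\psi^\pm_\theta$. Let $\hat R_L$ be the smallest chosen zero of the $\hat\psi^-_\theta$, and $\hat R_U$ the largest chosen zero of the $\hat\psi^+_\theta$.

**Proposition 6.** *(a) Suppose every element of the dictionary satisfies (8). Almost surely, $\hat R_L$ and $\hat R_U$ exist for large $n$ and converge to the endpoints of the identified set. If the scales are bounded, their errors are $O_p(n^{-1/2})$.*

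*(b) Suppose $\sup g_\theta-\inf g_\theta\le\ell$ for all $\theta$. For $0<\eta<1$, put*

$$\chi(r)=(2+8\epsilon)\,\ell\,(1+|r|)\sqrt{\log(6/\eta)/(2n)}.$$

*For every $n$, with or without (8), the set*

$$\{r:\ \min_\theta\hat\psi^-_\theta(r)\le\chi(r),\ \ \max_\theta\hat\psi^+_\theta(r)\ge-\chi(r)\}$$

*contains the identified set with probability at least $1-\eta$, simultaneously for all $\epsilon_1,\epsilon_2,\epsilon_3$.*

With $g(m)=m$ and $\epsilon=0$, both estimators equal $\hat\alpha_2/\hat\alpha_1$. Multiplying by $\hat\tau_1/\hat\tau_2$ gives consistent estimators of the endpoints for the second estimand.

Under the conditions of part (a), $\hat R_L$ is an optimal conservative estimator. All admissible populations generate the same data. An estimator whose probability limit is at most $R$ in each of them therefore has a limit no larger than that of $\hat R_L$. No optimality is claimed for the constants in part (b).

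## 7. Application

### 7.1 A Numerical Example

Let the mediator take the values $1,2,3$. Give these values probabilities $(.4,.5,.1)$ under control, $(.3,.2,.5)$ under treatment 1, and $(.2,.1,.7)$ under treatment 2. At the two thresholds, $\Delta_1=(.1,.4)$, $\Delta_2=(.2,.6)$ and $Z=(0,.2)$.

**Table 1.** Identified sets for $R$, with $\epsilon_1=\epsilon_3=0$.

| | Linear scale | Unknown scale |
|---|---|---|
| $\epsilon_2=0$ | $\{1.6\}$ | $[1.5,\ 2]$ |
| $\epsilon_2=0.2$, nested | $[1.4,\ 1.9]$ | $[4/3,\ 2.5]$ |
| $\epsilon_2=0.2$, monotone | $[1.2,\ 2.2]$ | $[7/6,\ 3]$ |
| $\epsilon_2=0.2$, unrestricted | $[20/19,\ 10/3]$ | $(-\infty,-2]\cup[1,\infty)$ |

In the monotone class, the second treatment has the larger mediation effect whatever the scale, even though unit-level responses may differ by the factor $\Gamma=1.5$.

The full mediator distribution matters even for a step scale. Data dichotomized at the second threshold would force an overlap of only $F_0-F_1-F_2=.1$, whereas the sharp value is $Z=.2$.

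### 7.2 International Law and Audience Costs

Bansak (2020) compares public reactions to violating a legal commitment and an informal one. Take his dichotomizations as step scales, and adopt the monotone class. By Proposition 3, $R>1$ whenever $\epsilon<(\rho-1)/(\rho+1)$. This cutoff is exact when $\epsilon_2z=0$. Table 2 evaluates it at his published estimates.

**Table 2.** Departures under which the legal treatment retains the larger mediation effect.

| Mediator | $\hat\rho$ | 95% interval | Cutoff at $\hat\rho$ | Cutoff at lower limit |
|---|---|---|---|---|
| Perceived Immorality | 1.563 | [1.190, 2.207] | 0.220 | 0.087 |
| Expected Harm | 2.041 | [1.450, 3.364] | 0.342 | 0.184 |

The cutoffs apply to both of his outcomes, since the identified set does not involve the outcome data. If the treatments are nested and $\epsilon_1=\epsilon_3=0$, then (9) preserves the ranking for every $\epsilon_2<1$. The unknown-scale bounds require the full five-point distributions, which are not in the published tables, and are not computed here.

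## 8. Conclusions

Comparisons of mediation effects remain informative well beyond the linear model. This study has characterized their identified set for any real-valued mediator, any specified amounts of interaction and correlated heterogeneity, and unrestricted confounding.

Linearity is unnecessary under the testable condition (10), and can otherwise be replaced by monotonicity. Some limit on interaction and correlated heterogeneity is needed while confounding remains unrestricted, and the experiment cannot supply it. Researchers can instead report how large those departures must be to change their conclusions.

## Appendix A: Formal Results

Write $\mathbf M=(M_0,M_1,M_2)$ and $I_k(c)=\mathbf 1\{M_k>c\}$. For any scale,

$$g(M_k)-g(M_l)=\int\{I_k(c)-I_l(c)\}\,dg(c),\qquad d_{kl}(\pi)=\int P_\pi\{I_k(c)\ne I_l(c)\}\,dg(c). \tag{A1}$$

**Lemma A1.** *Take any coupling of $F_0,F_1,F_2$. Take curves $\phi_j(m)$, $j=0,1,2$, that depend measurably on $(m,\mathbf M)$, with $\phi_j(M_j)-\phi_j(M_0)$ integrable. For any $\beta\ne0$, some population reproduces the observed law and satisfies*

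$$Y(j,m)=\lambda_j+\beta\phi_j(m)+e_j(m),\qquad E[e_j(m)\mid\mathbf M]=0.$$

*Under the bounded-outcome convention of Section 4.2, the same holds for all sufficiently small $|\beta|$ if the curves have uniformly bounded oscillation.*

*Proof.* Draw $\mathbf M$ from the coupling. Draw $\tilde Y_j$ from the observed law of $Y$ given $T=j$ and $M=M_j$. Assign $T$ independently. For an unrestricted outcome, set

$$Y(j,m)=\tilde Y_j+\beta\{\phi_j(m)-\phi_j(M_j)\}.$$

For a bounded outcome, let $q_j(m)=E[\tilde Y_j\mid\mathbf M]+\beta\{\phi_j(m)-\phi_j(M_j)\}$. This lies in $[0,1]$ for small $|\beta|$. With $V$ an independent uniform variable, set $Y(j,M_j)=\tilde Y_j$, and set $Y(j,m)=\mathbf 1\{V\le q_j(m)\}$ for $m\ne M_j$. Given $\mathbf M$, the mean of $Y(j,m)$ is $q_j(m)$ at every $m$.

In both cases $Y(j,M_j)=\tilde Y_j$, so the observed law is reproduced. $\square$

**Lemma A2.** *Suppose $F_1,F_2\le F_0$. Every monotone coupling satisfies*

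$$P\{M_0\le c<\min(M_1,M_2)\}\ge Z(c),$$

*and a single monotone coupling attains equality at every $c$.*

*Proof.* Let $x\le c$. If $M_0\in(x,c]$ and neither $M_1$ nor $M_2$ lies in $(x,c]$, then both exceed $c$. The probability in question is therefore at least

$$P(x<M_0\le c)-P(x<M_1\le c)-P(x<M_2\le c)=B(x)-B(c).$$

Taking the supremum over $x$ gives the inequality.

For attainment, put $G(c)=\sup_{x\le c}B(x)$. The function $B$ is right-continuous, has limits $0$ and $1$, and is at most $\min(F_1,F_2)$. Hence $G$ is a distribution function with $G\le\min(F_1,F_2)$. For $c<c'$,

$$0\le G(c')-G(c)\le\sup_{c\le x\le c'}\{B(x)-B(c)\}\le(F_1+F_2)(c')-(F_1+F_2)(c).$$

It follows that $J=F_1+F_2-G=F_0-Z$ is a distribution function with $\max(F_1,F_2)\le J\le F_0$. It also follows that $dJ=w\,d(F_1+F_2)$ for a function $0\le w\le1$.

Define measures $\mu_j=w\,dF_j$ and $\nu_j=(1-w)\,dF_j$. Then $\mu_1-\nu_2=dJ-dF_2$. Thus $\mu_1$ and $\nu_2$ have equal mass, and $\mu_1$ has the larger distribution function. Matching their quantiles gives a measure on $\{m_1\le m_2\}$ with marginals $\mu_1,\nu_2$. Likewise, $\mu_2-\nu_1=dJ-dF_1$ gives a measure on $\{m_2\le m_1\}$ with marginals $\nu_1,\mu_2$.

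The sum of these two measures is a law for $(M_1,M_2)$ with marginals $F_1,F_2$. Under it the minimum has law $\mu_1+\mu_2=dJ$.

Finally, draw $M_0$ given this minimum from the quantile coupling of $F_0$ and $J$. Since $J\le F_0$, we have $M_0\le\min(M_1,M_2)$. The probability in the lemma is then $F_0(c)-J(c)=Z(c)$. $\square$

In the monotone class, $d_{12}=a_1+a_2-2E[g(\min(M_1,M_2))-g(M_0)]$. Lemma A2 therefore gives

$$d_{01}=a_1,\qquad d_{02}=a_2,\qquad d_{12}\le a_1+a_2-2z, \tag{A2}$$

with equality for the constructed coupling. In the nested class, (A2) always holds with equality and $z=a_1$. The lemma also shows that $0\le Z\le\min(\Delta_1,\Delta_2)$.

### Proof of Proposition 1

*Step 1: the bound.* Take an admissible population with coupling $\pi$, and let $x=(\kappa_1,\kappa_2)/\beta$. We show that

$$|(x_2-a_2)-r(x_1-a_1)|\le H_\pi(r). \tag{A3}$$

The intercepts and $e_{ji}$ contribute nothing to $\kappa_j$, and $g$ contributes $\beta a_j$. It remains to bound the contributions of the departures.

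The functions $\epsilon_1g\pm f_j$ are nondecreasing and left-continuous. Hence $df_j=\varphi_j\,dg$ with $|\varphi_j|\le\epsilon_1$, and

$$|E[f_j(M_j)-f_j(M_0)]|=\Big|\int\Delta_j\varphi_j\,dg\Big|\le\epsilon_1\int|\Delta_j|\,dg.$$

The terms $u_{ji}$ contribute at most $\epsilon_3(d_{02}+|r|d_{01})$ to the left side of (A3). For the shared term, use the identity

$$\begin{aligned}
&\{h(M_2)-h(M_0)\}-r\{h(M_1)-h(M_0)\}\\
&\quad=t\{h(M_2)-h(M_1)\}+(1-t)\{h(M_2)-h(M_0)\}-(r-t)\{h(M_1)-h(M_0)\}.
\end{aligned} \tag{A4}$$

Since $|r-t|=|r|-t$, its contribution is at most $\epsilon_2\{td_{12}+(1-t)d_{02}+(|r|-t)d_{01}\}$. Adding the three contributions gives (A3).

*Step 2: attainment.* Fix $\pi$ and $r$. Put $s_2=1$ and $s_1=-\mathrm{sgn}(r)$. Choose

$$df_j=s_j\epsilon_1\,\mathrm{sgn}(\Delta_j)\,dg,\qquad u_j(m)=s_j\epsilon_3|g(m)-g(M_0)|,$$

$$h(m)=\begin{cases}\epsilon_2|g(m)-g(M_0)|,&r\le0,\\ -\epsilon_2|g(m)-g(M_2)|,&0<r<1,\\ \epsilon_2|g(m)-g(M_1)|,&r\ge1.\end{cases}$$

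These curves obey Assumption 2. Each term in Step 1, including each term on the right of (A4), attains its upper bound. Lemma A1 with $\phi_0=g$ and $\phi_j=g+f_j+h+u_j$ gives an admissible population with $(x_2-a_2)-r(x_1-a_1)=H_\pi(r)$.

*Step 3: a fixed coupling.* Let $K_\pi$ be the set of $x$ satisfying (A3) for every $r$. The function $H_\pi$ is affine on each of $(-\infty,0]$, $[0,1]$ and $[1,\infty)$. Thus $K_\pi$ is cut out by the constraints at $r=0$, $r=1$ and $r\to\pm\infty$. It is a bounded polygon, possibly degenerate.

Consider the points attained through Lemma A1 with coupling $\pi$. Departures can be averaged and negated, so these points form a convex subset of $K_\pi$ that is symmetric about $(a_1,a_2)$. Every vertex of $K_\pi$ is the unique maximizer or minimizer of $x_2-rx_1$ for some $r$. By Step 2 and symmetry, it is attained. Hence all of $K_\pi$ is attained.

*Step 4: all couplings.* The attainable set is $A=\bigcup_\pi K_\pi$. It is convex, because each class is convex and $H_\pi$ is affine in $\pi$.

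It is also compact, and the maximum in (3) is attained. In the monotone and nested classes, (A2) shows that one $K_\pi$ contains all the others. In the unrestricted class, the couplings of the laws of $g(M_k)$ form a weakly compact set, and each lifts to a coupling of the $M_k$. Fixed integrable marginals give uniform integrability, so the vectors $(d_{01},d_{02},d_{12})$ form a compact set. Both claims follow.

The maximum of $\pm\{(x_2-a_2)-r(x_1-a_1)\}$ over $A$ is $H(r)$. The directions $\pm(-r,1)$ are dense among all directions, so the separation theorem gives $A=K$.

*Step 5: the ratio.* On $K$, the function $x_2-rx_1$ ranges over $[\psi^-(r),\psi^+(r)]$. Thus the line $x_2=rx_1$ meets $K$ exactly when $r$ belongs to (4). If some such line misses $K$, then $0\notin K$. Every point of $K$ on any such line then has $x_1\ne0$. $\square$

### Proof of Proposition 2

(a) Here $\Delta_j\ge0$, so $\int|\Delta_j|\,dg=a_j$. Substituting (A2), with equality, in (3) gives (5).

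(b) For every $y\in\mathbb R^3$ and every ranking $\sigma$,

$$\sum_{k<l}b_{kl}|y_k-y_l|\ge\sum_kC_k(\sigma)y_k, \tag{A5}$$

with equality if $\sigma$ ranks $y$. We use the Hoeffding–Fréchet inequality. For integrable $X$ and bounded $C$ with given laws, the maximum of $E[XC]$ is the integral of the product of their quantile functions, and the quantile coupling attains it.

Given $\pi$, let $\sigma$ rank the values $g(M_k)$, breaking ties by index, and let $p$ be its law. Equality in (A5) and the Hoeffding–Fréchet inequality give "$\le$" in (6).

Conversely, given $p$, draw $\sigma\sim p$. Draw each $M_k$ conditionally on $C_k(\sigma)$ from their quantile coupling. Then (A5) gives "$\ge$".

Each integral in (6) is a maximum of a linear functional over couplings of $\sigma$ and $M_k$. Mixing the optimal couplings for two values of $p$ proves concavity.

For (7), relabel the arms so that $b_{12}$ is the smallest weight. At each threshold,

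$$P(I_k\ne I_l)\le\min(F_k+F_l,\,2-F_k-F_l),$$

with equality at all thresholds when the quantiles are matched in reverse order. By (A1), $\bar d_{kl}$ is the largest possible $d_{kl}$. If $\epsilon_2\epsilon_3=0$, the smallest weight is zero. Matching both $M_1$ and $M_2$ with $M_0$ in reverse order then attains (7).

Now let $g$ be a unit step. At most two pairs among three binary variables can disagree, so $\sum d_{kl}\le2$. Therefore

$$\sum_{k<l} b_{kl}d_{kl}\le b_{12}\min\Big(2,\sum_{k<l}\bar d_{kl}\Big)+\sum_{j=1}^2(b_{0j}-b_{12})\bar d_{0j}. \tag{A6}$$

The right side equals (7).

To attain it, let $p_k=P(I_k=1)$ and $y_j=p_0+p_j-1$, with positive and negative parts $y_j^\pm$. Arrange that $P(I_0=I_j=1)=y_j^+$ and $P(I_0=I_j=0)=y_j^-$. Then $d_{0j}=\bar d_{0j}=1-|y_j|$. Within each value of $I_0$, give the events $\{I_1=I_0\}$ and $\{I_2=I_0\}$ the least possible overlap. This yields

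$$\begin{aligned}
d_{12}&=1-|p_0-y_1^+-y_2^+|-|1-p_0-y_1^--y_2^-|\\
&=\min\{\bar d_{12},\ 2-\bar d_{01}-\bar d_{02},\ \bar d_{01}+\bar d_{02}\},
\end{aligned}$$

where the second line uses $|v|+|v'|=\max(|v+v'|,|v-v'|)$. The triangle inequality gives $\bar d_{12}\le\bar d_{01}+\bar d_{02}$, so the last entry is redundant and (A6) is an equality. Drawing each $M_k$ from its law given $I_k$ completes the coupling. $\square$

### Proof of Proposition 3

On $(0,1)$, the slope of $H_\pi$ is $\epsilon_1\int|\Delta_1|dg+\epsilon_3d_{01}+\epsilon_2(d_{12}-d_{02})$. Outside $[0,1]$, its absolute slope is $\epsilon_1\int|\Delta_1|dg+(\epsilon_2+\epsilon_3)d_{01}$. Since $|d_{12}-d_{02}|\le d_{01}$, every $H_\pi$ is Lipschitz with constant $H_\infty$, and so is $H$.

Under (8), both $\psi^\pm$ therefore decrease at rate at least $a_1-H_\infty>0$. The set (4) is $\{\psi^-\le0\le\psi^+\}=[R_L,R_U]$, and Proposition 1 applies.

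In the monotone and nested classes, $H_\infty=\epsilon a_1$ and $a_2\ge0$. When $\epsilon<1$, equation (5) excludes $r<0$. For $r\ge0$, the two inequalities in (4) read

$$(1-\epsilon)a_2+2\epsilon_2z\min(r,1)\le r(1+\epsilon)a_1,$$

$$r(1-\epsilon)a_1+2\epsilon_2z\min(r,1)\le(1+\epsilon)a_2.$$

Each holds exactly when it holds with $\min(r,1)$ replaced by at least one of $r$ and $1$. Solving gives the stated endpoints. The denominators are positive because $0\le z\le a_1$ and $2\epsilon_2<1+\epsilon$. $\square$

### Proof of Proposition 4

Take an admissible population with coupling $\pi$ and mixing measure $\mu$. By (A1) and Fubini's theorem, $a_j$ and $H_\pi(r)$ are the $\mu$-integrals of their values at $\theta$. If $\mu$-almost every $\theta$ is inactive, (A3) gives $\kappa_1=\kappa_2=0$.

Suppose instead that the active $\theta$ do not form a $\mu$-null set, and let $r\notin S$. Then either $\psi^-_\theta(r)>0$ for all active $\theta$, or $\psi^+_\theta(r)<0$ for all active $\theta$. In the first case, (A3) gives

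$$(\kappa_2-r\kappa_1)/\beta\ge\int\{a_{2,\theta}-ra_{1,\theta}-H_{\pi,\theta}(r)\}\,d\mu(\theta)>0,$$

because the integrand is positive at active $\theta$ and zero elsewhere. The second case is symmetric. Thus

$$\kappa_2\ne r\kappa_1\quad\text{for every }r\notin S. \tag{A7}$$

This proves that the identified set is contained in $S$.

Conversely, let $r\in S$, with witnesses $\theta,\theta'$. If either witness satisfies $|a_2-ra_1|\le H(r)$, Step 5 above gives an admissible population on that scale with $\kappa_2=r\kappa_1$. Otherwise $a_2-ra_1$ is negative at $\theta$ and positive at $\theta'$. A positive combination of $g_\theta$ and $g_{\theta'}$ then has $a_2=ra_1$, and Lemma A1 with no departures gives $\kappa_2=r\kappa_1$.

Both constructions use only active elements, so (A7) applies to them. If $S\ne\mathbb R$, it rules out $\kappa_1=\kappa_2=0$. Hence $\kappa_1\ne0$ and $R=r$.

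If every active element satisfies (8), both constructions have $\kappa_1/\beta>0$ directly. This is because dividing (A3) by $r$ and letting $r\to\infty$ gives $|x_1-a_1|\le H_\infty$. By the proof of Proposition 3, $S$ then consists of the $r$ with $R_{L,\theta}\le r\le R_{U,\theta'}$ for some active $\theta,\theta'$. This is the stated convex hull. $\square$

### Proof of Proposition 5

(a) Here $\kappa_j=\beta\int g\,d(F_j-F_0)$. Under (10), $\kappa_2=\rho\kappa_1$ and $\alpha_2=\rho\alpha_1$.

Suppose (10) fails. Since $\Delta_1\not\equiv0$, the vectors $\Delta(c)=(\Delta_1(c),\Delta_2(c))$ and $\Delta(c')$ are linearly independent for some $c,c'$. Apply Lemma A1 with every $\phi_j(m)$ equal to $s\mathbf 1\{m>c\}+s'\mathbf 1\{m>c'\}$. Then

$$(\kappa_1,\kappa_2)/\beta=s\Delta(c)+s'\Delta(c').$$

These vectors fill the plane. Those with $s,s'>0$, for which the response is a scale, fill a nonempty open cone.

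(b) Couple the potential mediators independently, and apply Lemma A1 with $\phi_0(m)=\phi_1(m)=m$. The resulting population satisfies linearity, either by construction or because the mediator is binary.

First take $\phi_2(m)=sm$. The mean slopes given $\mathbf M$ are constant, so no covariance holds. The ratio $R=s\alpha_2/\alpha_1$ takes every real value as $s$ varies.

Next take $\phi_2(m)=(1+s\zeta_i)m$, where $\zeta_i=\mathbf 1\{\alpha_{2i}>\alpha_2\}-P(\alpha_{2i}>\alpha_2)$. No interaction holds because $E[\zeta_i]=0$, and

$$R=\{\alpha_2+sE(\alpha_{2i}-\alpha_2)_+\}/\alpha_1.$$

Since $M_0$ is nonconstant and independent of $M_2$, the expectation is positive. Again $R$ takes every real value.

(c) The first construction in (b), with $s=1$, satisfies all three restrictions. Now take any $s>0$ and a sufficiently small $\beta>0$. Then $\omega_1=\beta$ and $\omega_2=s\beta$ are positive, as are the biases $\xi_j=\omega_j^*-\omega_j$. The ratio $R=s\alpha_2/\alpha_1$ ranges over $(0,\infty)$. Moreover,

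$$\omega_2\xi_1-\omega_1\xi_2=\beta(s\omega_1^*-\omega_2^*),$$

which takes both signs as $s$ varies. $\square$

### Proof of Proposition 6

Fix one scale. Let $\delta=\max_k\sup_c|\hat F_k(c)-F_k(c)|$ and $W=\max_k\int|\hat F_k-F_k|\,dg$. The Glivenko–Cantelli theorem gives $\delta\to0$ almost surely. The strong law gives convergence of $\int_{c<0}\hat F_k\,dg$ and $\int_{c\ge0}(1-\hat F_k)\,dg$ to their finite population values. Scheffé's lemma then gives $W\to0$ almost surely.

The errors in $a_j$ and in $\int|\Delta_j|\,dg$ are at most $2W$.

In the unrestricted class, join any coupling of the $F_k$ to the quantile couplings of each $F_k$ with $\hat F_k$. This produces a coupling of the $\hat F_k$ and, by (A1), changes each $d_{kl}$ by at most $2W$. The argument also runs in reverse. Since $\sum b_{kl}\le(\epsilon_2+\epsilon_3)(1+|r|)$, we get $|\hat H-H|\le2\epsilon W(1+|r|)$.

In the other classes, use (5) and $2t\le1+|r|$. In all cases,

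$$|\hat\psi^\pm(r)-\psi^\pm(r)|\le D_n(1+|r|),\qquad D_n=(2+2\epsilon)W+\epsilon|\hat z-z|, \tag{A8}$$

where the last term is absent in the unrestricted class.

In the nested class, $|\hat z-z|\le2W$. In the monotone class, $\sup|\hat Z-Z|\le6\delta$ and $0\le Z\le\Delta_1$. The estimate $\hat z$ is within $2W$ of $\int\min(\hat Z,\Delta_1)\,dg$, which tends to $z$ by dominated convergence. Hence $D_n\to0$ almost surely.

If $dg$ has total mass at most $\ell$, then $W\le\ell\delta$ and $|\hat z-z|\le6\ell\delta$. In that case

$$D_n\le(2+8\epsilon)\ell\delta. \tag{A9}$$

The Dvoretzky–Kiefer–Wolfowitz inequality, with the constant of Massart (1990), states that $P(\sup|\hat F_k-F_k|>v)\le2e^{-2N_kv^2}$. Thus

$$P(\delta>v)\le6e^{-2nv^2}. \tag{A10}$$

(a) Let $s=a_1-H_\infty>0$, and let $r_0$ be the zero of $\psi^\pm$. Once $D_n\le s/2$, the continuous function $\hat\psi^\pm$ changes sign, by (A8) and the rate of decrease in the proof of Proposition 3. Any zero $\hat r$ satisfies $s|\hat r-r_0|\le D_n(1+|\hat r|)$. Therefore

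$$|\hat r-r_0|\le2D_n(1+|r_0|)/s.$$

Taking the minimum and maximum over the finite dictionary, and applying Proposition 4, proves consistency. The rate follows from (A9) and (A10).

(b) By (A10), $\delta\le\sqrt{\log(6/\eta)/(2n)}$ with probability at least $1-\eta$. On this event, (A8) and (A9) give $|\hat\psi^\pm_\theta(r)-\psi^\pm_\theta(r)|\le\chi(r)$ for all $\theta$, all $r$, and all sensitivity parameters. The stated set then contains $S$, which contains the identified set by Proposition 4. $\square$
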